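# Quantum Lie Algebras of the Quantum Poincaré Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the twisted and the $\kappa$-deformed examples, we find the smallest quantum Lie algebra of every Hopf algebra obtained by deforming the coproduct of the Poincaré algebra in $n\ge4$ dimensions. It has the classical dimension exactly when the deformation is a twist. Otherwise its dimension is $15$, $16$, $42$ for $n=4,5,6$, and $n(n+2)$ for $n\geq7$. It is unique, except that for $n=5$ there are two, which may require a square root of the deformation parameter.

## 1 Introduction

Woronowicz [1] showed that the invariant vector fields of a bicovariant differential calculus close into a quantum Lie algebra. For the $\theta$-twisted Poincaré algebra a ten-dimensional quantum Lie algebra is presented in Aschieri's lectures [2]. The procedure used there applies to any twist [3, 4].

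Not every deformation is a twist, the main example being the $\kappa$-Poincaré algebra [5, 6]. Here Kosiński, Maślanka and Sobczyk found a fifteen-dimensional quantum Lie algebra [7]. Przanowski extended it to arbitrary metrics and found a ten-dimensional one in the light-like case [8]. On $\kappa$-Minkowski space the need for an extra one-form goes back to [9].

Classification theorems exist for the standard quantum groups [10] and for bicrossproducts of finite groups [11]. Beggs and Majid suggested in [11] that a geometric version of their results should cover $\kappa$-Poincaré. Recently Borowiec and Mieszkalski [12] described tangent spaces of dimensions 5 and 14 in its momentum sector, and left open the smallest one containing the second Casimir. To our knowledge the smallest quantum Lie algebra had not been determined even for this example.

We here treat all deformed coproducts, in all dimensions $n\geq4$.

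**Theorem.** *Let $\Delta$ be a Hopf algebra coproduct on $U(iso(n))[[h]]$, $n\ge4$, that is undeformed at $h=0$.*

*a) If this Hopf algebra is isomorphic to a twist of the undeformed one, the least dimension of a quantum Lie algebra is $n(n+1)/2$. Exactly one quantum Lie algebra attains it.*

*b) Otherwise, after adjoining $h^{1/2}$ to the scalars, we have:*

| $n$ | $4$ | $5$ | $6$ | $\ge7$ |
|---|---|---|---|---|
| least dimension | $15$ | $16$ | $42$ | $n(n+2)$ |
| number attaining it | $1$ | $2$ | $1$ | $1$ |

*For $n\neq5$ this also holds without adjoining $h^{1/2}$.*

*c) In case b), with $h^{1/2}$ adjoined, every quantum Lie algebra contains a member of an explicit list of tangent spaces, labelled by the irreducible $so(n+1)$-modules of two-forms on the $n$-sphere. For $n\ge5$ these are exactly the quantum Lie algebras that are minimal under inclusion.*

As in [2], the product is not deformed. We work over $\mathbb C$ and impose no reality condition, so the signature plays no role.

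Section 2 treats twists. The $\kappa$-Poincaré algebra is presented in Section 3, and all its tangent spaces are described in Section 4. The minimal ones are found in Section 5, where we also answer the question of [12]. Section 6 reduces an arbitrary deformation to these two examples, using a lemma proved in the appendix.

Three earlier ideas enter the argument:

- the study of a bicrossproduct through the group that it factorizes [11];
- Drinfeld's order by order comparison of quasi-Hopf algebras [13], applied to $\kappa$-Poincaré in [14];
- Zakrzewski's computation of the cohomology of $iso(n)$ [15].

## 2 Quantum Lie algebras and twists

Let $V=\mathbb C^n$ have orthonormal basis $v_\mu$. We identify bivectors with infinitesimal rotations by
$$(v\wedge w)x=(w\cdot x)v-(v\cdot x)w.$$
The Lorentz algebra is $\mathfrak m=\Lambda^2V$. The Poincaré algebra is $\mathfrak g=\mathfrak m\ltimes V$, with generators $M_{\mu\nu}=v_\mu\wedge v_\nu$ and $P_\mu=v_\mu$.

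Put $k=\mathbb C[[h]]$, $K=\mathbb C((h))$ and $U=U(\mathfrak g)[[h]]$. Tensor products and generation are understood $h$-adically. The usual coproduct of an enveloping algebra is denoted $\Delta_0$. A *quantum Poincaré algebra* is a Hopf algebra $(U,\Delta)$ with $\Delta\equiv\Delta_0$ modulo $h$.

Following [1, 2], a *quantum Lie algebra* is a finitely generated $k$-module $L\subset\ker\varepsilon$ such that

i) $L$ generates $U$,

ii) $\Delta L\subset L\otimes1+U\otimes L$,

iii) $[L,L]\subset L$, where $[\zeta,\xi]=ad_\zeta\xi=\zeta_1\xi S(\zeta_2)$.

The rank of $L$ is called its dimension. We take $L$ saturated, that is, $h\xi\in L$ implies $\xi\in L$. Saturating changes neither the rank nor the validity of i)–iii).

Conditions i) and iii) give $ad_UL\subset L$. We call $L$ a *tangent space* if it satisfies ii) and $ad_UL\subset L$, whether or not it generates. Condition ii) says that $L\oplus k1$ is a left coideal. We recover $L$ from the vector space $KL\oplus K1\subset U[h^{-1}]$, and $L$ generates $U$ if and only if $L/hL$ generates $U(\mathfrak g)$.

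**Twisting.** Let $F=f^\alpha\otimes f_\alpha\equiv1$ be a counital twist of $(U,\Delta)$, with inverse $\bar f^\alpha\otimes\bar f_\alpha$, and let $\Delta^F=F\Delta F^{-1}$. The map of [2, 3] is
$$D\xi=(ad_{\bar f^\alpha}\xi)\,\bar f_\alpha .$$
The next statement is the tangent space form of a theorem of Majid and Oeckl [4].

**Lemma 1.** *$D$ gives an inclusion preserving bijection from the tangent spaces of $(U,\Delta)$ to those of $(U,\Delta^F)$. It preserves dimension and condition i).*

*Proof.* The cocycle condition reads
$$(id\otimes\Delta)(F)\,(\Delta\otimes id)(F^{-1})=F_{23}^{-1}F_{12}.\tag{2.1}$$
It gives $D\xi=f^\alpha\xi S(f_\alpha)\chi^{-1}$, where $\chi=f^\alpha S(f_\alpha)$. Since $S^F=\chi S(\cdot)\chi^{-1}$, we get $ad^F_\zeta D=D\,ad_\zeta$. It follows that the map associated with $F^{-1}$ is inverse to $D$.

Put $\xi^\beta=ad_{\bar f^\beta}\xi$. We use (2.1) twice, together with
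$$\Delta(ad_{\zeta_1}\xi)(\zeta_2\otimes1)=\zeta_1\xi_1\otimes ad_{\zeta_2}\xi_2,\qquad\zeta\xi=(ad_{\zeta_1}\xi)\zeta_2,$$
and obtain
$$\Delta^FD\xi=f^\gamma\bar f^\alpha_1\xi^\beta_1\bar f_\beta\otimes f_\gamma(ad_{\bar f^\alpha_2}\xi^\beta_2)\bar f_\alpha
=f^\gamma\xi_1^\beta\bar f_\beta\otimes D(ad_{f_\gamma}\xi_2^\beta).$$
Thus $D$ maps ad-stable left coideals to ad-stable left coideals. Finally $D1=1$, $\varepsilon D=\varepsilon$ and $D\equiv id$ modulo $h$. ∎

**Note.** If a Lie algebra $\mathfrak a$ has zero centre, the abelian ideal $\mathfrak a^*$ of $\mathfrak a\ltimes\mathfrak a^*$ equals $[\mathfrak a,\mathfrak a^*]$. It therefore lies in the nilpotent radical, and acts nilpotently in every finite-dimensional representation [16].

**Proposition 2.** *Every quantum Lie algebra of $(U,\Delta_0)$ other than $\mathfrak g[[h]]$ has dimension greater than $\dim\mathfrak g$.*

*Proof.* Identify $U(\mathfrak g)$ with $S(\mathfrak g)$ by symmetrization. Then $X=KL\oplus K1$ is stable under $\mathfrak g$ and under the derivatives $\partial_\alpha$, $\alpha\in\mathfrak g^*$. By the Note, $X$ consists of polynomials over $K$.

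Let $\mathfrak m'$ be a simple ideal of $\mathfrak m$ and write $\mathfrak g=\mathfrak m'\oplus\mathfrak n$. Here $\mathfrak n=V$ for $n\ge5$, while $\mathfrak n=V\oplus\mathfrak m''$ for $n=4$, with $\mathfrak m''$ the other simple ideal.

Since $L$ generates, some element of $X$ involves the variables in $\mathfrak m'$. Differentiating it first in these variables and then in those of $\mathfrak n$, we reach an element $M+w$ with $0\ne M\in K\mathfrak m'$ and $w\in K\otimes S(\mathfrak n)$. By complete reducibility there is an $\mathfrak m$-equivariant map $w:\mathfrak m'\to K\otimes S(\mathfrak n)$ such that all $M+w(M)$ lie in $X$.

If $w=0$ for each simple ideal, then $X\supset\mathfrak m$, hence $X\supset\mathfrak g$, and we are done. This always happens for $n\geq5$, because the constituents of $S(V)$ are traceless symmetric tensors.

Let $n=4$ and $w\neq0$. The module $\mathfrak m'$ occurs in none of $S(V)$, $S(\mathfrak m'')$ and $S^{\le2}(\mathfrak n)$. Hence the top part of $w$ has degree $d\ge3$, and its derivatives of order $d-1$ span all of $\mathfrak n$. Counting leading terms in degrees $1$, $2$ and $d$ gives $\dim L\ge7+1+3>10$. ∎

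Part a) of the Theorem follows from Lemma 1 and Proposition 2. In particular the quantum Lie algebra of [2] is the only ten-dimensional one in its Hopf algebra.

## 3 The example of the $\kappa$-Poincaré algebra

Let $E=V\oplus\mathbb Ce$, where $e$ is a unit vector orthogonal to $V$. Put
$$\mathfrak s=\Lambda^2E=so(n+1),\qquad\Sigma=\{x\in E:x\cdot x=1\},\qquad\mathfrak m_x=\Lambda^2x^\perp .$$
Thus $\mathfrak m_x$ is the stabilizer of $x\in\Sigma$, and $\mathfrak m_e=\mathfrak m$.

Choose $u\in V$ with $u\cdot u=-1$, so that $\ell=e+u$ is null. Let $B\subset SO(E)$ be the group that preserves $\mathbb C\ell$ and acts trivially on $\ell^\perp/\mathbb C\ell$. Its Lie algebra is $\mathfrak b=\ell\wedge E$. It acts simply transitively on
$$\Sigma^\circ=\{x\in\Sigma:\ell\cdot x\ne0\},$$
and we identify $b\in B$ with $be\in\Sigma^\circ$. For $x\in\Sigma^\circ$ we have $\mathfrak s=\mathfrak m_x\oplus\mathfrak b$.

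Let $\pi:U(\mathfrak s)\to U(\mathfrak m)$ be the projection along $U(\mathfrak s)\mathfrak b$. It is a left $U(\mathfrak m)$-linear coalgebra map, and its kernel is stable under $Ad_B$. On bivectors it is the substitution $e\mapsto-u$.

The algebra $\mathfrak s$ acts on functions by $(Y\triangleright\varphi)(x)=\frac d{dt}\varphi(\exp(-tY)x)|_{t=0}$. Consider the cross product
$$\mathcal U=\mathbb C[\Sigma^\circ]\rtimes U(\mathfrak m).$$
Ordering functions to the left, we regard its elements as maps $f:B\to U(\mathfrak m)$. The bicrossproduct Hopf structure [6] has coproduct
$$(\Delta f)(b,b')=(id\otimes\pi Ad_b^{-1})\,\Delta_0f(bb').\tag{3.1}$$
On functions this is the usual Hopf structure of $\mathbb C[B]$. For $M\in\mathfrak m$ and a basis $M_a$ of $\mathfrak m$ it reads
$$\Delta M=M\otimes1+\rho^a\otimes M_a,\qquad\rho^a(b)M_a=\pi(Ad_b^{-1}M).\tag{3.2}$$

We shall compute with pointwise exponentials $\gamma(x)=\exp Y(x)$, where $Y$ is an $\mathfrak m$-valued series without constant term in an auxiliary parameter. The Taylor coefficients of the elements $\psi\gamma$, with $\psi$ a function, span $\mathcal U$. The product is
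$$(\gamma f)(x)=\gamma(x)\,f(\gamma(x)^{-1}x).\tag{3.3}$$
Every formal group element $\eta$ of $\mathfrak s$ factors uniquely as $\eta=\gamma\beta$, with $\gamma$ and $\beta$ in the formal groups of $\mathfrak m$ and $\mathfrak b$. Then $\pi(\eta)=\gamma$.

**Note.** Let us check (3.1) in these conventions. It is coassociative because $b\mapsto\pi Ad_b^{-1}$ is a right action by coalgebra maps. For multiplicativity put $\gamma=\gamma(bb')$, factor $b^{-1}\gamma b=\gamma'\beta$, and set $\bar b=b\beta^{-1}$, so that $\gamma^{-1}b=\bar b\gamma'^{-1}$. At $(b,b')$ both $\Delta(\gamma f)$ and $\Delta(\gamma)\Delta(f)$ equal
$$\gamma f_1\otimes\gamma'\pi(Ad_{\bar b}^{-1}f_2),\qquad f_1\otimes f_2=\Delta_0f(\gamma^{-1}bb'e).$$

We now introduce the momenta of the classical basis (see [17]) by
$$x=zP^\mu v_\mu+c\,e,\qquad c=\sqrt{1-z^2P^2},\tag{3.4}$$
where $z$ plays the role of $1/\kappa$. For $0\neq z\in hk$ this substitution embeds $\mathcal U$ in $U$. Formula (3.1) then defines a quantum Poincaré algebra
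$$U_z=(U,\Delta_z).$$
Indeed $\Delta_zP_\mu$ and $\Delta_zM_{\mu\nu}$ are power series in $z$ with polynomial coefficients and primitive constant terms. The coefficient of $z^m$ in $\Delta_z$ raises the degree in the momenta by $m$.

## 4 Tangent spaces and the sphere

Although the construction singles out $e$ and $u$, we now show that the tangent spaces are governed by the whole of $\mathfrak s$. This is a geometric counterpart of the finite group result of [11].

Let $R_d$ be the space of regular maps $\sigma:\Sigma\to S^d\mathfrak s$ with $\sigma(x)\in S^d\mathfrak m_x$, and let $R=\bigoplus_dR_d$. Thus $R_0$ consists of the functions and $R_1$ of the two-forms on the sphere. The algebra $\mathfrak s\ltimes\mathfrak s^*$ acts on $R$ by
$$Y\cdot\sigma=[Y,\sigma]+Y\triangleright\sigma\qquad(Y\in\mathfrak s)$$
and by the pointwise derivatives $\partial_\alpha:R_d\to R_{d-1}$, $\alpha\in\mathfrak s^*$. We identify $S(\mathfrak s)$ with $U(\mathfrak s)$ by symmetrization, which is an equivariant coalgebra isomorphism, and define
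$$\Theta\sigma=\pi\circ\sigma\in\mathcal U.$$

**Proposition 3.** *The map $X\mapsto\Theta(X)\cap\ker\varepsilon\subset U$ is an inclusion preserving bijection from the finite-dimensional $\mathfrak s\ltimes\mathfrak s^*$-submodules $X\subset K\otimes R$ containing $1$ to the tangent spaces of $U_z$. The tangent space has dimension $\dim_KX-1$. The same holds for $\mathcal U$, with $\mathbb C$ in place of $K$.*

*Proof.* Let $\Gamma$ consist of the regular maps $\sigma$ on $\Sigma^\circ$ with $\sigma(x)\in U(\mathfrak m_x)$. Then $\Theta:\Gamma\to\mathcal U$ is bijective, with inverse
$$(\Theta^{-1}f)(b)=Ad_b\,\pi Ad_b^{-1}f(b).$$
The group $B$ acts on $\Gamma$ by $(b\cdot\sigma)(x)=Ad_b\sigma(b^{-1}x)$. An element $\lambda\in U(\mathfrak s)^*$ is a function on the formal group of $\mathfrak s$, and it acts pointwise by $T_\lambda=(\lambda\otimes id)\Delta_0$.

For a function $\varphi$ on $\Sigma^\circ$ put $\tilde\varphi(\eta)=\varphi(\eta^{-1}e)$. We claim that, for $\lambda\in U(\mathfrak m)^*$, $b\in B$ and $M\in\mathfrak m$,
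$$(\lambda\,ev_b\otimes id)\,\Delta\Theta\sigma=\Theta(b^{-1}\cdot T_{\lambda\pi}\sigma),\tag{4.1}$$
$$ad_\varphi\Theta\sigma=\Theta(T_{\tilde\varphi}\sigma),\tag{4.2}$$
$$ad_M\Theta\sigma=\Theta(M\cdot\sigma).\tag{4.3}$$
The first identity follows from (3.1) and $\pi Ad_b^{-1}\pi=\pi Ad_b^{-1}$.

For the other two it suffices to take $\sigma=\psi\eta$, where $\eta(x)$ is a formal group element fixing $x$. Factor $\eta=\gamma\beta$, so that $\Theta\sigma=\psi\gamma$. At $x=be$ we have $\gamma^{-1}x=\beta be$. By (3.3),
$$(ad_\varphi\Theta\sigma)(b)=\varphi\big(b(\beta b)^{-1}\big)\psi\gamma=\varphi(\beta^{-1})\psi\gamma=\tilde\varphi(\eta)\psi\gamma .$$
This is (4.2).

Next, (3.2) gives $Mf=ad_Mf+(ad_{\rho^a}f)M_a$. For $f=\Theta\sigma$ the formula just obtained yields
$$(ad_{\rho^a}f)M_a=\psi\gamma\,\pi(Ad_\beta M)=\pi(\sigma M).$$
Also $Mf=\pi(M\triangleright\sigma+M\sigma)$, where the products inside $\pi$ are pointwise. Subtracting proves (4.3).

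After the substitution (3.4), $\Theta$ extends to an isomorphism from the corresponding $h$-adic completion of $\Gamma$ onto $U$. The operators $T_\lambda$, $\mathfrak m$ and $z\mathfrak s$ act on this completion, and (4.1)–(4.3) extend by continuity. In (4.1) we expand $b$ in the momenta of the first tensor factor. The linear coefficients span $z\mathfrak b$, and the higher ones are polynomials in these.

It follows that a saturated submodule of finite rank is an ad-stable left coideal exactly when its preimage under $\Theta$ is stable under $\mathfrak m$, $z\mathfrak b$, the $T_{\lambda\pi}$ and the $T_{\tilde\varphi}$.

The functions $\lambda\pi$ and $\tilde\varphi$ include coordinates for $\gamma$ and $\beta$, and hence a full coordinate system on the formal group. The map $\lambda\mapsto T_\lambda$ is multiplicative. Modulo any power of $h$, the element $T_\lambda\sigma$ depends on finitely many Taylor coefficients of $\lambda$. Stability of a closed submodule under one coordinate system is therefore equivalent to stability under any other. Exponential coordinates give the operators $\partial_\alpha$. Since $\mathfrak s=\mathfrak m\oplus\mathfrak b$, after inverting $h$ the condition is precisely stability under $\mathfrak s\ltimes\mathfrak s^*$.

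It remains to show that a finite-dimensional stable space $X$ lies in $K\otimes R$. Its elements are formal series in $x_\mu=zP_\mu$ with coefficients in $K$. By the Note of Section 2, they have bounded degree in $S(\mathfrak s)$.

The $\mathfrak s$-module $X$ integrates to $Spin(E)$, and evaluation at $e$ is equivariant for the connected stabilizer $Spin(V)$. Hence
$$\hat\sigma(\eta e)=Ad_\eta\big((\eta^{-1}\cdot\sigma)(e)\big),\qquad\eta\in Spin(E),$$
defines an $\mathfrak s$-map $X\to K\otimes R$. The differences $\sigma-\hat\sigma$ form an $\mathfrak s$-stable space of series that vanish at $e$. Since $\mathfrak s$ is transitive, they vanish to all orders. Thus $\sigma=\hat\sigma$. ∎

## 5 Minimal quantum Lie algebras

We have $R_0=\bigoplus_{j\ge0}\mathcal H_j$, where $\mathcal H_j$ denotes the spherical harmonics of degree $j$. We also need the classical decomposition of $R_1$ [18].

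By Frobenius reciprocity, an irreducible $\mathfrak s$-module $Y$ occurs in $R_1$ with multiplicity $\dim\mathrm{Hom}_{\mathfrak m}(Y,\mathfrak m)$. Restriction from $so(n+1)$ to $so(n)$ is multiplicity free, and its constituents are given by interlacing of highest weights [19]. The highest weights in $R_1$ are therefore the following, for $j\ge1$:

- for $n\geq6$: $(j,1,1)$ and $(j,1)$, once each;
- for $n=5$: $(j,1,\pm1)$ and $(j,1,0)$, once each;
- for $n=4$: $(j,1)$, twice.

Take an orthonormal basis $e_A$ of $E$. Set $w_a=(e_{2a-1}+ie_{2a})/\sqrt2$, with conjugates $\bar w_a$, and $y_a=w_a\cdot x$. For $n=4$ put $w_3=e_5$. Writing $\iota_x$ for contraction with $x$, highest weight vectors are
$$p_j=y_1^{j-1}\,\iota_x(w_1\wedge w_2\wedge w_3),$$
$$q_j=y_1^{j-1}\,\iota_x(x\wedge w_1\wedge w_2)=y_1^{j-1}\big(w_1\wedge w_2-y_1\,x\wedge w_2+y_2\,x\wedge w_1\big).$$
They have opposite parity in $x$. Call $\mathcal A_j$ and $\mathcal B_j$ the modules that they generate.

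For $n=5$ there is a second module $\mathcal A'_j$, obtained by replacing $w_3$ with $\bar w_3$. For $n=4$ each vector $ap_j+bq_j$, with $(a:b)\in\mathbb P^1(K)$, generates an irreducible module $\mathcal C_j(a:b)$. These are all the irreducible submodules of $K\otimes R_1$.

Write $\partial Y$ for the span of the derivatives $\partial_\alpha\sigma$, $\sigma\in Y$. We identify $\mathfrak s^*$ with $\Lambda^2E$.

**Lemma 4.** *We have $\partial\mathcal A_j=\partial\mathcal A'_j=\mathcal H_j$ and $\partial\mathcal B_j=\mathcal H_{j-1}\oplus\mathcal H_{j+1}$. For $ab\neq0$, $\partial\mathcal C_j(a:b)$ is the sum of these three spaces.*

*Proof.* As an $\mathfrak s$-module, $\partial Y$ is generated by the components of the highest weight vector of $Y$. The components of $p_j$ are combinations of the $y_1^{j-1}y_a$. These are harmonic because $w_1\cdot w_a=0$. This settles $\mathcal A_j$, and likewise $\mathcal A_j'$.

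The components of $q_j$ have degree at most $j+1$ and the parity of $j+1$. If $\mathcal H_m$ occurs, then $\mathcal B_j$ is a constituent of $\mathfrak s\otimes\mathcal H_m$, so $j\le m+1$. Only $m=j\pm1$ is possible.

Pairing $q_j$ with $w_1\wedge\bar w_2$ gives $-y_1^{j+1}$, so $\mathcal H_{j+1}$ occurs. Pairing it with $\bar w_1\wedge\bar w_2$ gives, on the real sphere,
$$y_1^{j-1}\big(1-|y_1|^2-|y_2|^2\big).$$
The second factor is at least $1/2$. This function thus has positive scalar product with $y_1^{j-1}\in\mathcal H_{j-1}$, so $\mathcal H_{j-1}$ occurs.

The last statement follows because $R_0$ is multiplicity free. ∎

For an irreducible $Y\subset K\otimes R_1$, let $L(Y)$ be the tangent space associated with $K1+\partial Y+Y$.

**Proposition 5.** *Every tangent space of $U_z$ that is not contained in the momentum subalgebra contains some $L(Y)$. For $n\ge5$, the $L(Y)$ are exactly the minimal quantum Lie algebras. For $n=4$, $L(\mathcal C_j(a:b))$ is a minimal quantum Lie algebra whenever $(a:b)$ modulo $h$ avoids two points. The latter differ from $(1:0)$ and $(0:1)$.*

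*Proof.* If $X\not\subset K\otimes R_0$, repeated differentiation gives an element of $X$ of degree exactly one. Since $R_0$ and $R_1$ have no common constituent, $X$ contains an irreducible $Y\subset K\otimes R_1$. This proves the first statement, which applies to every quantum Lie algebra. No $L(Y)$ contains another, so it remains to check generation.

For $\sigma\in R_1$ we have $\Theta\sigma\equiv\sigma(e)$ modulo $h$. The values at $e$ of a nonzero submodule of $R_1$ form a nonzero ideal of $\mathfrak m$. For $n\ge5$ this ideal is $\mathfrak m$. Then $L/hL$ contains $\mathfrak m$ and, being ad-stable, contains $\mathfrak g$.

For $n=4$ normalize $a,b\in k$ so that one of them is a unit, and reduce modulo $h$. The ideal can be proper only if the resulting forms are all self-dual or all anti-self-dual. The Hodge star of $\Sigma$ is $\sigma\mapsto\pm*_E(x\wedge\sigma)$. It is equivariant and reverses parity, so it exchanges $\mathcal A_j$ and $\mathcal B_j$. Its two eigenlines in the span of $p_j,q_j$ are the excluded points. ∎

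By Weyl's formula, the dimension of $L(Y)$ increases strictly with $j$ in each series. Put $N=n+1$. For $j=1$, Lemma 4 gives
$$\dim L(\mathcal A_1)=\binom N3+N\quad(n\neq5),\qquad\dim L(\mathcal B_1)=N^2-1.\tag{5.1}$$
For $n=5$, both $L(\mathcal A_1)$ and $L(\mathcal A_1')$ have dimension $10+6=16$, against $35$ for $L(\mathcal B_1)$. For $n=4$, the modules with $ab\ne0$ give dimension at least $29$.

The first number in (5.1) minus the second is
$$\tfrac16N(N-1)(N-8)+1.$$
It is negative for $N=5,7$ and positive for $N\ge8$. **This proves the table of the Theorem, and part c), for $U_z$.**

**Generators and brackets.** For $n\ne5$, apply $\Theta$ to $\iota_x\Lambda^3E$ and to $\mathcal H_1$. We find that $L(\mathcal A_1)$ has basis
$$P_\mu,\qquad\hat M_{\mu\nu}=cM_{\mu\nu}+zu^\rho(P_\mu M_{\rho\nu}-P_\nu M_{\rho\mu}),$$
$$C=\frac{2(1-c)}{z^2},\qquad W_{\mu\nu\rho}=P_\mu M_{\nu\rho}+P_\nu M_{\rho\mu}+P_\rho M_{\mu\nu}.\tag{5.2}$$
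The extra generators are the mass Casimir and the Pauli–Lubanski tensor. By (4.3), $ad_M$ rotates the free indices in (5.2) in the usual way. By (4.2),
$$ad_{P_\rho}\hat M_{\mu\nu}=\delta_{\rho\mu}P_\nu-\delta_{\rho\nu}P_\mu,$$
while $ad_{P_\rho}$ annihilates $P$, $C$ and $W$. Since $ad$ is an algebra action, these rules determine all the brackets.

For $n=5$ the two smallest quantum Lie algebras, one for each sign, are spanned by
$$P_\mu,\qquad C,\qquad\hat M_{\mu\nu}\pm\tfrac{iz}6\epsilon_{\mu\nu\rho\sigma\tau}W^{\rho\sigma\tau}.$$
For $n\ge7$ the smallest one is $L(\mathcal B_1)$. With $J_\mu=(zP^\rho-cu^\rho)M_{\rho\mu}$, it is spanned over $K$ by
$$cP_\mu,\qquad P_\mu P_\nu,\qquad(c+z\,u\cdot P)J_\mu,\qquad M_{\mu\nu}-z(P_\mu J_\nu-P_\nu J_\mu).$$

**Note.** The first statement of Proposition 5 and the dimension count also apply to $\mathcal U$, that is, to numerical $\kappa$. Up to left-right conventions, the calculus of [7] is therefore the unique smallest one whose tangent space in $\mathcal U$ involves the Lorentz generators.

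We next consider the question of [12], taking the second Casimir to be $W^2=\sum_{\mu<\nu<\rho}W_{\mu\nu\rho}^2$.

**Proposition 6.** *For $n=4$ the smallest tangent space containing $W^2$ has dimension $74$.*

*Proof.* The formula
$$Q(v)=\sum_A\big(\iota_x*_E(v\wedge e_A)\big)^2$$
defines an equivariant map $S^2E\to R_2$. Since the $W_{\mu\nu\rho}$ commute with the momenta, $\Theta Q(e)=z^2W^2$.

The trace $\sum_AQ(e_A)$ is twice the quadratic Casimir of $\mathfrak m_x$. It is nonzero at $x=e$, whereas $Q(e)$ vanishes there. Hence both the trace part and the traceless part of $Q(e)$ are nonzero. So $Q(e)$ generates a copy of $S^2E$, of dimension $15$.

The first derivatives lie in $\mathcal H_1\mathcal A_1$. They are even in $x$ and their weights have first entry at most $2$, so they lie in $\mathcal B_1\oplus\mathcal A_2$. Differentiating the trace gives $\mathcal B_1$.

Suppose that $\mathcal A_2$ did not occur. Comparing weights, we would have $\partial_\alpha Q(w_1)=0$ for all $\alpha$ in the stabilizer of $\mathbb Cw_1$. The orthogonal complement of this stabilizer is $w_1\wedge w_1^\perp$, which meets $\mathfrak m_x$ trivially when $w_1\cdot x\ne0$. Thus $Q(w_1)=0$, contradicting injectivity on $S^2E$.

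By Lemma 4 the second derivatives span $\mathcal H_0\oplus\mathcal H_2$. Omitting the constants, the dimension is $15+10+35+14=74$. ∎

## 6 Arbitrary deformations and their quantum Lie algebras

We finally show that the two examples account for every deformation. It is convenient to allow quasi-bialgebra structures $\mathcal Q=(\Delta,\Phi)$ on $U$, congruent to $(\Delta_0,1)$ modulo $h$ and with the usual counit.

Two structures are *equivalent* if they differ by an automorphism of $U$ and by a counital Drinfeld twist $F$, both trivial modulo $h$. Here $F$ need not be a cocycle. If both structures have $\Phi=1$, however, then $F$ is a cocycle and Lemma 1 applies.

If two structures agree modulo $h^m$, $m\geq1$, the coefficient of $h^m$ in their difference is an infinitesimal deformation of $(\Delta_0,1)$. The appendix attaches to it a complex number, its *class*, with these properties:

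1. The class is linear in the infinitesimal deformation.
2. If it vanishes, an equivalence that is trivial modulo $h^m$ makes the structures agree modulo $h^{m+1}$.
3. If the infinitesimal deformation is homogeneous of degree $d$ in the momenta, its class vanishes unless $d=2$. When it vanishes, the equivalence can be chosen homogeneous.

**Proposition 7.** *Every quantum Poincaré algebra is equivalent to $(U,\Delta_0)$, or becomes equivalent to some $U_z$, $z\ne0$, over $\mathbb C[[h^{1/2}]]$.*

*Proof.* First regard $z$ as the formal variable, and consider $\mathcal Q(z)=(\Delta_z,1)$. Its $m$-th coefficient has degree $m$, and homogeneous equivalences preserve this property.

Let $m$ be odd, and suppose that the odd coefficients below order $m$ vanish. Comparing $\mathcal Q(z)$ with $\mathcal Q(-z)$ shows that the $m$-th coefficient is an infinitesimal deformation. By property 3 we can remove it. These successive equivalences converge, so $\mathcal Q(z)$ is equivalent to an even structure
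$$\mathcal E(z^2)=(\Delta_0,1)+z^2\mathcal E_1+z^4\mathcal E_2+\cdots.$$

The class $a_0$ of $\mathcal E_1$ is nonzero. Otherwise properties 2 and 3 would remove $\mathcal E_1$ and then, one at a time, all higher coefficients. By Lemma 1, $U_z$ would have a quantum Lie algebra of dimension $n(n+1)/2$, contrary to Section 5.

Now take any quantum Poincaré algebra. Suppose that after an equivalence it agrees with $\mathcal E(t_m)$ modulo $h^m$, for some $t_m\in hk$. This holds for $m=1$, with $t_1=0$. Let $a$ be the class of the difference at order $m$, and put
$$t_{m+1}=t_m+\frac a{a_0}h^m.$$
Modulo $h^{m+1}$ this changes $\mathcal E(t_m)$ by $(a/a_0)h^m\mathcal E_1$. The new difference has class zero, and property 2 gives agreement modulo $h^{m+1}$.

In the limit our Hopf algebra is equivalent to $\mathcal E(t)$ for some $t\in hk$. If $t=0$, this is $(U,\Delta_0)$. Otherwise $t=z^2$ for a nonzero $z\in h^{1/2}\mathbb C[[h^{1/2}]]$, and $\mathcal E(t)$ is equivalent to $U_z$. ∎

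Parts b) and c) of the Theorem over $\mathbb C[[h^{1/2}]]$ now follow from Proposition 7, Lemma 1 and Section 5. The generators are obtained from those of Section 5 by applying $D$ and the automorphism.

For $n\ne5$ it remains to remove $h^{1/2}$. By uniqueness, the smallest quantum Lie algebra $L'$ is stable under $h^{1/2}\mapsto-h^{1/2}$. By saturation, $L'=L\oplus h^{1/2}L$ with $L=L'\cap U$. Then $L$ is a quantum Lie algebra over $k$ of the same dimension. Extension of scalars shows that it is the unique smallest one. This completes the proof of the Theorem.

In four dimensions, therefore, every quantum Poincaré algebra has a unique smallest quantum Lie algebra. Its dimension is $10$ for a twist and $15$ in every other case.

## A Infinitesimal deformations

An infinitesimal deformation is a pair $(\phi,\omega)$ such that $(\Delta_0+\tau\phi,1+\tau\omega)$ is a quasi-bialgebra structure modulo $\tau^2$. We use two published facts.

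- Let $U_+=\ker\varepsilon\subset U(\mathfrak g)$, and let $d$ be the cobar differential on the spaces $U_+^{\otimes p}$, starting with $d\xi=1\otimes\xi-\Delta_0\xi+\xi\otimes1$. The $p$-cocycles are the direct sum of $\Lambda^p\mathfrak g$ and the coboundaries [13, §2].
- For $n\ge4$ one has $H^1(\mathfrak g,\Lambda^2\mathfrak g)=0$ and $(\Lambda^3\mathfrak g)^{\mathfrak g}=\mathbb C\Omega$, where $\Omega=M_{\mu\nu}\wedge P^\mu\wedge P^\nu$ [15].

The linearized axioms say that $\phi$ is a derivation along $\Delta_0$, and that
$$d\omega=0,\qquad d\phi(Y)=-Y\cdot\omega\quad(Y\in\mathfrak g).\tag{A.1}$$
In particular $\phi$ is determined by the Lie algebra 1-cocycle $\phi|_{\mathfrak g}$, which takes values in $U_+^{\otimes2}$.

Let $f\in U_+^{\otimes2}$, and let $\psi$ be a derivation of $U(\mathfrak g)$ with values in $U_+$. The twist $1+h^mf$ and the automorphism $\exp(h^m\psi)$ leave the lower coefficients of a structure unchanged. They add to its $m$-th coefficient the pair
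$$\delta(f,\psi)=\big(Y\mapsto[f,\Delta_0Y]+d\psi(Y),\ df\big).$$

**Lemma 8.** *Every infinitesimal deformation has the form $a\,(0,\Omega)+\delta(f,\psi)$, for a unique $a\in\mathbb C$.*

*Proof.* After subtracting some $\delta(f,0)$ we may assume $\omega\in\Lambda^3\mathfrak g$. By (A.1), $Y\cdot\omega$ is both antisymmetric and a coboundary, so it vanishes. Hence $\omega=a\Omega$, and $a$ is determined by the cohomology class of the original $\omega$.

Now $\phi|_{\mathfrak g}$ takes values in the cobar 2-cocycles. These form the direct sum of $\mathfrak g$-modules
$$\Lambda^2\mathfrak g\oplus d(S^{\ge2}\mathfrak g),$$
and $d$ is injective on the symmetrized subspace $S^{\geq2}\mathfrak g$. Thus $\phi|_{\mathfrak g}=\phi'+d\psi$, where $\phi'$ and $\psi$ are Lie algebra 1-cocycles with values in $\Lambda^2\mathfrak g$ and $S^{\ge2}\mathfrak g$.

The cocycle $\psi$ extends to a derivation of $U(\mathfrak g)$. Since $H^1(\mathfrak g,\Lambda^2\mathfrak g)=0$, we have $\phi'(Y)=[r,\Delta_0Y]$ for some $r\in\Lambda^2\mathfrak g$, and $dr=0$. Therefore $(\phi,0)=\delta(r,\psi)$. ∎

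The number $a$ is the class used in Section 6, and properties 1 and 2 are immediate. Property 3 follows by taking homogeneous components, because $\delta$ preserves the degree in the momenta and $\Omega$ has degree two.

## References

[1] S. L. Woronowicz, *Differential calculus on compact matrix pseudogroups (quantum groups)*, Commun. Math. Phys. 122 (1989) 125.

[2] P. Aschieri, *Lectures on Hopf algebras, quantum groups and twists*, hep-th/0703013.

[3] P. Aschieri, M. Dimitrijević, F. Meyer, J. Wess, *Noncommutative geometry and gravity*, Class. Quantum Grav. 23 (2006) 1883.

[4] S. Majid, R. Oeckl, *Twisting of quantum differentials and the Planck scale Hopf algebra*, Commun. Math. Phys. 205 (1999) 617.

[5] J. Lukierski, H. Ruegg, A. Nowicki, V. N. Tolstoy, *q-deformation of Poincaré algebra*, Phys. Lett. B 264 (1991) 331.

[6] S. Majid, H. Ruegg, *Bicrossproduct structure of κ-Poincaré group and non-commutative geometry*, Phys. Lett. B 334 (1994) 348; S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995, Ch. 6.

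[7] P. Kosiński, P. Maślanka, J. Sobczyk, *The bicovariant differential calculus on the κ-Poincaré group and on the κ-Minkowski space*, q-alg/9508021.

[8] K. Przanowski, *The bicovariant differential calculus on the κ-Poincaré and κ-Weyl groups*, q-alg/9606022.

[9] A. Sitarz, *Noncommutative differential calculus on the κ-Minkowski space*, hep-th/9409014; C. Gonera, P. Kosiński, P. Maślanka, *Differential calculi on quantum Minkowski space*, q-alg/9602007.

[10] S. Majid, *Classification of bicovariant differential calculi*, q-alg/9608016; I. Heckenberger, K. Schmüdgen, *Classification of bicovariant differential calculi on the quantum groups $SL_q(n+1)$ and $Sp_q(2n)$*, q-alg/9707032.

[11] E. Beggs, S. Majid, *Quasitriangular and differential structures on bicrossproduct Hopf algebras*, q-alg/9701041; see also F. Ngakeu, S. Majid, J.-P. Ezin, math/0205194.

[12] A. Borowiec, P. Mieszkalski, *Bicovariant codifferential calculi*, arXiv:2602.12493, §5.4.

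[13] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990) 1419.

[14] C. A. S. Young, R. Zegers, *Triangular quasi-Hopf algebra structures on certain non-semisimple quantum groups*, arXiv:0812.3257.

[15] S. Zakrzewski, *Poisson structures on the Poincaré group*, Commun. Math. Phys. 185 (1997) 285, q-alg/9602001.

[16] N. Bourbaki, *Lie Groups and Lie Algebras*, Ch. I, §5.3.

[17] A. Borowiec, A. Pachoł, *κ-Deformations and extended κ-Minkowski spacetimes*, SIGMA 10 (2014) 107.

[18] A. Ikeda, Y. Taniguchi, *Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\mathbb C)$*, Osaka J. Math. 15 (1978) 515.

[19] R. Goodman, N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009, §8.1.
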